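# The number of mutually exterior limit cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nu(n)$ be the largest number of limit cycles bounding pairwise disjoint discs that a planar polynomial vector field of degree $n$ can have. The index of the field on a large circle gives $\nu(n)\le n(n+1)/2$. We prove that equality holds for every $n\ge 9$, and that $\nu(n)\ge n(n+1)/2-1$ for every $n$. We also prove that the maximal number of weak foci is exactly $n(n+1)/2-1$ for $n\ge2$. The examples are slow-fast systems whose slow curve is close to a nodal curve with rational components. Each node and each horizontal tangent of this curve produces a small limit cycle. The last three cycles are relaxation oscillations.

## 1. Introduction

Let $X=(P,Q)$ be a real polynomial vector field of degree at most $n$ in the plane. Limit cycles of $X$ are *mutually exterior* if the closed discs they bound are pairwise disjoint. Let $\nu(n)$ be the maximum, over all such fields, of the number of mutually exterior limit cycles. Thus $\nu(n)$ counts the nests of limit cycles that can lie side by side.

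What is $\nu(n)$? This is a basic case of the question on the position of limit cycles in Hilbert's sixteenth problem. Every cycle surrounds a zero of positive index, and this leads to the known bound [CL, K]
$$\nu(n)\le \frac{n(n+1)}2 .$$

In the lowest degrees the bound is not attained. Linear fields have no limit cycles, and quadratic fields have at most two nests [Co]. The usual ways of producing cycles also fall short of it. A Hamiltonian field has at most $\lfloor (n^2+1)/2\rfloor$ centers [CGM1]. Simultaneous Hopf bifurcations cannot reach the bound either, since for $n\ge 2$ the divergence cannot vanish at $n(n+1)/2$ zeros of positive index [CGM2]. Nevertheless we will prove

**Theorem 7.2.** *If $n\ge 9$, then*
$$\nu(n)=\frac{n(n+1)}{2}.$$
*For every $n\geq 2$ we have $\nu(n)\ge n(n+1)/2-1$. In both cases the cycles can be chosen hyperbolic.*

For $3\le n\le 8$ this leaves two possible values, and we do not decide between them. The same construction shows that the obstruction of [CGM2] costs exactly one weak focus.

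**Theorem 8.1.** *For $n\ge2$, the maximal number of weak foci of a field of degree at most $n$ is $n(n+1)/2-1$.*

Section 2 gives some examples, and Section 3 recalls the upper bound. The lower bounds come from systems $\dot x=P$, $\dot y=\varepsilon Q$ with $\varepsilon$ small. Section 4 describes two sources of limit cycles in such systems.

In Section 5 we let the curve $P=0$ degenerate to a nodal curve with rational components, and write $Q=mP_x$ on it. The rational function $m$ can be chosen freely, and limit cycles can be counted from inequalities on its values. Section 6 constructs suitable curves from zigzag polygons, which gives all the cycles but one. In Section 7 we make two components of the curve straight lines. This loses two small cycles but creates three relaxation oscillations. Section 8 treats weak foci.

The closest earlier work is that of Khovanskii [K], who showed that $n(n+1)/2$ zeros of positive index can occur, and that of Cima and Llibre [CL] and Cima, Gasull and Mañosas [CGM2] on upper bounds. We know of no earlier construction with more than $\lfloor (n^2+1)/2\rfloor$ mutually exterior cycles. Llibre and Rodríguez [LR] realized every configuration of cycles, using degree at most $4\nu-1$ for $\nu$ mutually exterior ones. Coll, Dumortier and Prohens [CDP] realized every configuration by Liénard equations, using slow-fast methods.

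The total number of limit cycles behaves quite differently. Recent preprints bound it in terms of $n$ [O] and show that it grows at least like $n^4$ [Lu]. The analogue of our question for centers is a problem in [G], and is not treated here.

We use the following notation. We put $N=n(n+1)/2$, and write $\mathcal P_n$ for the space of real polynomials in $x,y$ of degree at most $n$. A zero of $X$ is an *antisaddle* or a *saddle* according as $J=P_xQ_y-P_yQ_x$ is positive or negative there. A *weak focus* is an antisaddle where $\operatorname{div}X=0$. A finite set is *independent* if polynomials in $\mathcal P_n$ take arbitrary values on it. The coordinate $y$ is called the *height*.

## 2. Four examples

Let $F(u)=(u-1)(u-2)\cdots(u-n)$.

**Example 2.1.** The Hamiltonian field $(F(y),-F(x))$ has $n^2$ real zeros, of which $\lfloor(n^2+1)/2\rfloor$ are centers [G]. Its index on a large circle is only $0$ or $1$.

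**Example 2.2.** The field $\dot z=\sqrt{-1}\,F(z)$ has index $n$ on a large circle, but only $n$ zeros. A field with $N$ antisaddles has to combine the features of these two examples.

**Example 2.3.** For $\dot x=y^2-x^2-1$, $\dot y=-\varepsilon x(2y+x)$, the curve $P=0$ is a hyperbola, and there is an antisaddle at each of its two vertices. By Proposition 4.3 below, for small $\varepsilon$ a nearby field has a limit cycle near each vertex. Each cycle uses one horizontal tangent of the curve.

**Example 2.4.** The van der Pol system $\dot x=y+x-x^3/3$, $\dot y=-\varepsilon x$ has a relaxation oscillation. This cycle uses two horizontal tangents, but the divergence does not vanish at the zero inside it.

## 3. A bound for $\nu$ from the index at infinity

We include the proof of the known upper bound.

**Proposition 3.1.** *A field of degree at most $n$ has at most $N$ antisaddles, and at most $N$ mutually exterior limit cycles.*

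**Proof.** In either case we have disjoint discs, and the field has index one on the boundary of each. This survives a small perturbation, so we may assume that $P$ and $Q$ are coprime and that all zeros are nondegenerate. Each disc then contains an antisaddle.

Suppose there are $a$ antisaddles and $s$ saddles. Bezout's theorem gives $a+s\le n^2$. The index on a large circle is $i=a-s$. On this circle the field points straight up at least $|i|$ times and straight down at least $|i|$ times, while $P$ vanishes at most $2n$ times. Hence $|i|\le n$, and $2a\le n^2+n$. $\square$

## 4. Limit cycles from the geometry of the slow curve

Let $P,Q\in\mathcal P_n$. This section concerns the fields $(P,\varepsilon Q)$ for small $\varepsilon>0$.

**Definition 4.1.** A *fold* is a point where $P=P_x=0$ and $P_yP_{xx}\ne0$. A *Hopf point* is a fold where $Q=0$ and $P_yQ_x<0$.

A *singular cycle* is a simple closed curve made of two arcs of $P=0$ and two horizontal segments which has the following properties, possibly after replacing $(P,Q)$ by $(-P,-Q)$.

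1. Each arc ends at a fold, and $P_x<0$ at all its other points.
2. On each arc, endpoints included, $Q\neq0$, and the motion $\dot y=Q$ is directed toward the fold.
3. The interior of each segment is an orbit of $(P,0)$ leading from the end of one arc to the beginning of the other.

We use the classical theorem on relaxation oscillations ([MR, Chapter III]; see also [KS, Section 2]):

*If $\Gamma$ is a singular cycle and $Q_\varepsilon$ depends smoothly on $\varepsilon$, with $Q_0=Q$, then for small $\varepsilon>0$ the field $(P,\varepsilon Q_\varepsilon)$ has a hyperbolic limit cycle which tends to $\Gamma$ as $\varepsilon\to0$.*

The bifurcation at a single Hopf point is also well known [BE, KS]. We need its nondegeneracy condition in a particular form. Near a Hopf point $p$, use $x$ as parameter on the curve $P=0$, and denote derivatives along the curve by primes. The function $m=Q/P_x$ on the curve is analytic, and $m(p)=Q_x/P_{xx}\ne0$.

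**Lemma 4.2.** *Suppose that $m'(p)\ne0$. If $Q_\varepsilon\to Q$ in $\mathcal P_n$, and $(P,\varepsilon Q_\varepsilon)$ has a weak focus tending to $p$, then the first Lyapunov coefficient of this focus is nonzero for small $\varepsilon>0$.*

**Proof.** In the coordinates $x$ and $u=P$ the system is
$$\dot x=u,\qquad \dot u=\Phi(x,u)=uF+\varepsilon G,$$
where $F=P_x$ and $G=P_yQ_\varepsilon$ are regarded as functions of $(x,u)$. By [GH, (3.4.11)], the first Lyapunov coefficient is a positive multiple of
$$\Phi_{xxu}-\Phi_x\Phi_{uuu}+\Phi_{xu}\left(\Phi_{uu}-\Phi_{xx}/\Phi_x\right).$$
The focus lies on $u=0$. Hence as $\varepsilon\to0$ this expression tends to the value at $p$ of
$$F''+F'\left(2F_u-G''/G'\right).$$
At $p$ we have $F=0$ and $F_u=P_{xy}/P_y=(P_y)'/P_y$. On the curve $G=P_y\,m\,F$, so at $p$
$$\frac{G''}{G'}=2\frac{(P_y)'}{P_y}+2\frac{m'}m+\frac{F''}{F'} .$$
The limit is therefore $-2P_{xx}m'/m\neq0$. $\square$

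**Proposition 4.3.** *Suppose that $(P,Q)$ has an independent set of $h$ Hopf points, and $r$ singular cycles bounding disjoint closed discs which contain none of these points. Then some field of degree at most $n$ has $h+r$ mutually exterior hyperbolic limit cycles. Also, some field of degree at most $n$ has $h$ weak foci.*

**Proof.** Let $p_1,\dots,p_h$ be the Hopf points. Replacing $Q$ by $Q+\gamma xP_x$, with $\gamma$ small, preserves the hypotheses and adds $\gamma$ to each $m'(p_i)$. So we may assume that all $m'(p_i)\ne0$.

Choose $e_j\in\mathcal P_n$ with $e_j(p_i)=\delta_{ij}$, and put $Q^\mu=Q+\sum\mu_je_j$. For small $\mu$ the field $(P,\varepsilon Q^\mu)$ has an antisaddle $p_i(\mu)$ near $p_i$, with trace
$$\tau_i(\mu,\varepsilon)=(P_x+\varepsilon Q^\mu_y)(p_i(\mu)).$$
At $\mu=0$, $\varepsilon=0$ we have $\tau_i=0$ and
$$\partial\tau_i/\partial\mu_j=-\delta_{ij}\,P_{xx}(p_i)/Q_x(p_i).$$
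By the implicit function theorem all the traces vanish along an analytic curve $\mu=\mu(\varepsilon)$ with $\mu(0)=0$. For fixed small $\varepsilon$, the traces are local coordinates near $\mu(\varepsilon)$.

Fix a small $\varepsilon>0$. The field $(P,\varepsilon Q^{\mu(\varepsilon)})$ has $h$ weak foci, whose first Lyapunov coefficients are nonzero by Lemma 4.2. It also has $r$ hyperbolic relaxation oscillations, bounding disjoint discs which avoid these foci.

Now move $\mu$ slightly, so that each trace has the sign opposite to the corresponding Lyapunov coefficient. The Andronov–Hopf theorem gives a small hyperbolic cycle around each focus, and the other $r$ cycles persist. $\square$

## 5. A count of limit cycles in terms of a nodal curve

This section reduces the construction of cycles to the construction of a curve with a function on it (Proposition 5.4).

**Definition 5.1.** A *model* of degree $n$ with $k$ lines is a reduced real curve $C=\{P=0\}$ of degree $n$, together with a real rational function $m$ on its normalization, such that:

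1. $C$ is the union of $k$ real lines and a curve $C_0$ of degree $d=n-k\ge2$ with a real rational parametrization. It has $n$ distinct points at infinity, none in the horizontal direction.
2. The singular points of $C$ are $\delta=(n-1)(n-2)/2+k$ nodes in $\mathbf R^2$. Each has two real branches, neither of which is horizontal.
3. The function $y$ on $C_0$ has $2d-2$ real nondegenerate critical points. These are the folds of $C$.
4. The poles of $m$ are simple and lie at infinity. The function $m$ is positive at the local minima of $y$ and negative at its local maxima.

By the genus formula, the delta invariants of a reduced curve of degree $n$ with $k+1$ components add up to at most $\delta$. So to verify (2) it suffices to find $\delta$ distinct points where two real, nonhorizontal branches cross transversally.

**Definition 5.2.** A *frame* of a model is a region
$$\{\,b\le y\le c,\ \ \psi_1(y)\le x\le\psi_3(y)\,\}$$
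whose intersection with $C$ consists of three smooth graphs $x=\psi_i(y)$, where $\psi_1\le\psi_2\le\psi_3$. We require that $\psi_1=\psi_2$ exactly at $y=c$, that $\psi_2=\psi_3$ exactly at $y=b$, and that the region contain no fold and no node besides these two. Writing $m_i(y)$ for $m$ on the $i$-th graph, we also require
$$m_1<0<m_3\ \text{ on }[b,c],\qquad (m_1+m_2)(c)>0,\qquad (m_2+m_3)(b)<0. \tag{1}$$

The three graphs form a letter N. All these conditions survive small perturbations of the model.

**Lemma 5.3.** *The nodes and folds of a model form an independent set. There is a polynomial $Q\in\mathcal P_n$ with $Q=mP_x$ on $C$.*

**Proof.** Let $W$ be the space of real rational functions on the normalization which have poles only at infinity, of order at most $n$, and which vanish at the $2\delta$ preimages of the nodes.

On a component of degree $e$, the functions with such poles form a space of dimension $ne+1$. Since the component is rational, they take arbitrary values at any $ne+1$ finite points. The preimages of the nodes and the folds are zeros of $P_x$, so there are at most $(n-1)e$ of them on this component. Hence functions in $W$ take arbitrary values at the folds, and
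$$\dim W=n^2+k+1-2\delta=3n-k-1 .$$

Let $V\subset\mathcal P_n$ consist of the polynomials vanishing at the nodes. Then
$$\dim V\ge (n+1)(n+2)/2-\delta=3n-k .$$
The kernel of the restriction $V\to W$ is spanned by $P$. So equality holds, and the restriction is onto. Equality says that the nodes are independent. Surjectivity says that the folds can be added to them. Finally, $mP_x\in W$. $\square$

**Proposition 5.4.** *If a model of degree $n$ with $k$ lines has $r$ disjoint frames, then some field of degree at most $n$ has*
$$N-1-k+r$$
*mutually exterior hyperbolic limit cycles. Also, some field of degree at most $n$ has $N-1-k$ weak foci.*

**Proof.** The number of nodes and folds is $\delta+2(n-k)-2=N-1-k$. We will perturb $(P,Q)$ so that each of them gives a Hopf point and each frame gives a singular cycle.

At a node $q$, let $\sigma(q)$ be the sum of the values of $m$ on the two branches. After adding a small constant to $m$, we may assume that every $\sigma(q)\ne0$. Take $Q$ from Lemma 5.3.

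*The folds.* At a fold we have $Q=0$, $Q_x=mP_{xx}$ and $d^2y/dx^2=-P_{xx}/P_y$. Thus
$$-P_yQ_x=P_y^2\,m\,\frac{d^2y}{dx^2}>0,$$
and the fold is a Hopf point.

*The nodes.* We smooth the nodes independently, as in Brusotti's theorem [B]. Choose $H\in\mathcal P_n$ with $H(q)=P_{xx}(q)$ at every node, and put $P^\eta=P+\eta H$ for small $\eta>0$. In coordinates centered at $q$,
$$P=\kappa(x-\alpha y)(x-\beta y)+\cdots,\qquad \kappa\ne0,\quad\alpha\ne\beta .$$
Differentiating $Q=mP_x$ along the two branches and subtracting gives $Q_x(q)=\kappa\,\sigma(q)$.

The curve $P^\eta_x=0$ is a smooth graph over the $y$-axis near $q$. On it
$$P^\eta=\kappa\left(2\eta-\tfrac14(\alpha-\beta)^2y^2\right)+O(|y|^3+\eta|y|+\eta^2).$$
So $P^\eta$ has exactly two folds near $q$, an upper and a lower one, at distances of order $\sqrt\eta$ from $q$. At these folds $P^\eta_y$ has the sign of $-\kappa y$. Select the upper fold if $\sigma(q)>0$ and the lower one if $\sigma(q)<0$. Then $P^\eta_yQ_x<0$ at the selected fold.

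Select also the continuations of the folds of $C$. As $\eta\to0$, the selected points tend to the independent set of Lemma 5.3, on which $Q$ vanishes. So they are independent for small $\eta$, and there are polynomials $Q^\eta\to Q$ in $\mathcal P_n$ vanishing at all of them. Since $Q_x\neq 0$ at the limit points, the selected points are Hopf points of $(P^\eta,Q^\eta)$.

*The frames.* Fix a frame. The sign of $P_x$ alternates on its three graphs. Changing the signs of both $P$ and $Q$ if necessary, we may assume that $P_x<0$ on the outer graphs, away from the nodes. By (1), $Q>0$ on the left graph and $Q<0$ on the right graph, again away from the nodes.

Let $q$ be the upper node. There $m_1<0<m_2$, so $Q$ has positive derivative along both downward half-branches. Also $P_{xx}(q)>0$. By the Morse lemma with parameters there are coordinates $u,v$, depending smoothly on $\eta$, in which
$$P^\eta=e(\eta)-uv,\qquad e(\eta)>0\ \text{ for }\eta>0.$$
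We choose them so that for $\eta=0$ the downward half-branches are the positive half-axes. On a fixed small square, and for small $\eta$, the function $Q^\eta$ is strictly increasing in both $u$ and $v$.

Since $\sigma(q)>0$, this function vanishes at the upper fold, which lies in the quadrant $u,v<0$. Hence it is positive on the quadrant $u,v>0$, which contains the lower branch of $P^\eta=0$. The left graph thus becomes an arc ending at the lower fold, with $Q^\eta>0$ all along it.

On the horizontal line through this fold, $P^\eta$ is positive from the fold to the continuation of the right graph. Near $q$ this follows from $P_{xx}>0$, and elsewhere from the absence of other points of $C$ in the frame.

The same argument, turned upside down, applies at the lower node. The two arcs and the two horizontal segments form a singular cycle. Its disc is close to the frame, and it lies strictly between the heights of the Hopf points selected at the two nodes. All other Hopf points stay away from the frame. Proposition 4.3 now applies. $\square$

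## 6. Curves from zigzags

A *zigzag* is a sequence of points $z_j=(x_j,y_j)$, $0\le j\le d$, with two properties. The differences $\Delta_j=y_j-y_{j-1}$ alternate in sign, with $\Delta_1>0$. The lines $\ell_j=z_{j-1}z_j$ are pairwise nonparallel.

For large $R$, let $C_0$ be the curve parametrized by
$$z(t)=z_0+\sum_{j=1}^d(z_j-z_{j-1})\,\frac{t}{t-R^j}. \tag{2}$$
In what follows the $x_j$ in (2) may depend on $R$, provided they tend to the given values as $R\to\infty$.

**Lemma 6.1.** *For large $R$ the following hold.*

1. *The curve $C_0$ has degree $d$ and $d$ distinct nonhorizontal points at infinity.*
2. *Each compact segment of $\ell_j\setminus\{z_{j-1},z_j\}$ is the $C^1$ limit, as $R\to\infty$, of arcs of $C_0$ on which $|t|$ has order $R^j$. For segments between $z_{j-1}$ and $z_j$, the parameter $t$ is negative.*
3. *The function $y(t)$ has $2d-2$ critical points. They are real and nondegenerate, and are ordered as*
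$$t^-_{d-1}<\dots<t^-_1<0<R<t_1^+<R^2<\dots<t_{d-1}^+<R^d ,$$
*with $|t_j^\pm|$ of order $R^{j+1/2}$. Maxima and minima alternate in this list, and $t_1^-$ is a maximum.*

**Proof.** The pole $t=R^j$ maps to the point at infinity in the direction $z_j-z_{j-1}$. The map has degree $d$ and its image has $d$ distinct points at infinity. So it is birational onto a curve of degree $d$.

On compact subsets of $\mathbf C\setminus\{0,1\}$ we have, uniformly,
$$z(R^ju)\longrightarrow z_{j-1}+(z_j-z_{j-1})\frac u{u-1}.$$
This proves part 2.

For $1\le j<d$, on compact subsets of $\mathbf C\setminus\{0\}$,
$$R^{1/2}\left(y(R^{j+1/2}u)-y_j\right)\longrightarrow \frac{\Delta_j}u-\Delta_{j+1}u .$$
The limit has the two real critical points $u=\pm\sqrt{-\Delta_j/\Delta_{j+1}}$, where its second derivative has the sign of $\Delta_ju$. This gives the points $t_j^\pm$. A rational function of degree $d$ has no other critical points. $\square$

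Put $I_1=(t_1^-,0)$ and $I_j=(t_j^-,t_{j-1}^-)$ for $2\le j\le d-1$. The height is monotone on each of these intervals.

**Lemma 6.2.** *Choose two distinct points in $I_1$ and one point in each of $I_2,\dots,I_{d-1}$, and call them $s_1,\dots,s_d$. For one choice of sign, the function*
$$m(t)=\pm\prod_{j=1}^d\frac{t-s_j}{t-R^j}$$
*satisfies condition 4 of Definition 5.1. On $I_1$ it is positive between its zeros and negative outside them. On each other $I_j$ it is positive below the height of its zero and negative above.*

**Proof.** Between $t_1^-$ and $t_1^+$ the function has two zeros and one pole. Between any other two consecutive critical points it has exactly one zero or pole. So its sign alternates along the list in Lemma 6.1, and we choose it to be negative at $t_1^-$. The remaining assertions follow because $m$ is negative at the end of each $I_j$ where the height is greatest. $\square$

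**Corollary 6.3.** *For every $n\ge2$ there is a model of degree $n$ with no lines.*

**Proof.** Take a zigzag in general position with $d=n$. By Lemma 6.1, each of the $(n-1)(n-2)/2$ pairs of nonconsecutive lines gives a transversal crossing of $C_0$. Take $m$ from Lemma 6.2. $\square$

## 7. The value of $\nu$

Corollary 6.3 gives $N-1$ cycles. The one antisaddle left unused is the lower zero of $m$ in $I_1$. To enclose it in a frame we need two crossing branches on which $|m|$ is smaller than on $I_1$. Two lines will serve, but each of them then needs a frame of its own. We obtain these by passing the lines close to triple points of $C_0$, where we put further zeros of $m$.

**Proposition 7.1.** *For every $n\ge9$ there is a model of degree $n$ with two lines and three disjoint frames.*

**Proof.** Let $d=n-2\ge7$. We choose the zigzag, then a large $R$, then a small $\lambda>0$, and finally one more small perturbation.

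*Step 1: The zigzag.* Start at $z_0=(0,-2)$ and continue as follows.

| $j$ | $z_j$ | $\ell_j$ |
|---|---|---|
| 1 | $(0,2)$ | $x=0$ |
| 2 | $(-15,-2)$ | $x=\frac{15}4(y-2)$ |
| 3 | $(40,9)$ | $x=5(y-1)$ |
| 4 | $(-24,-7)$ | $x=4(y+1)$ |
| 5 | $(12,5)$ | $x=3(y-1)$ |
| 6 | $(-2,-2)$ | $x=2(y+1)$ |
| 7 | $(22,2)$ | $x=6y+10$ |

Consider also the lines $\ell^+:x=y-1$ and $\ell^-:x=(y+1)/2$. The lines $\ell_1,\ell_3,\ell_5,\ell^+$ pass through $(0,1)$, and $\ell_1,\ell_4,\ell_6,\ell^-$ pass through $(0,-1)$. One checks directly that no two of the nine lines are parallel, that no other point lies on three of them, and that $z_0$ and $z_7$ each lie on only one.

For $7<j\le d$ put $z_j=(x_j,2(-1)^{j+1})$. Choose the $x_j>22$ generically, so that no new coincidences arise. The lines $\ell_2$ and $\ell_j$, $j\ge7$, miss the trapezoid
$$K=\{\,|y|\le1,\ \ y-1\le x\le (y+1)/2\,\}.$$

*Step 2: A curve with two triple points.* Every side of the zigzag spans the heights $-2\le y\le 2$. By Lemma 6.1, for large $R$ the part of $C_0$ in the strip $|y|\le3/2$ contains $d$ graphs
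$$A_j:\ x=\varphi_j(y),$$
with $A_j$ close to $\ell_j$ in the $C^1$ sense. There is nothing else in the strip, since $y(t)$ has degree $d$. For $j<d$ the parameters of $A_j$ lie in $I_j$.

By (2), each $\varphi_j(y)$ is linear in $x_0,\dots,x_d$. Regard
$$\varphi_3(1)=\varphi_1(1),\quad\varphi_4(-1)=\varphi_1(-1),\quad\varphi_5(1)=\varphi_1(1),\quad\varphi_6(-1)=\varphi_1(-1) \tag{3}$$
as linear equations in $x_3,\dots,x_6$. As $R\to\infty$, the function $\varphi_j$ tends to the linear interpolation between $x_{j-1}$ and $x_j$. So the limiting system is triangular with nonzero diagonal, and its solution is the one in the table. For large $R$ the system (3) is therefore invertible, and its solution tends to the tabulated values.

Use this solution, and fix $R$ large. Then $A_1,A_3,A_5$ meet at a point $T^+$ of height $1$, and $A_1,A_4,A_6$ meet at a point $T^-$ of height $-1$.

*Step 3: The lines.* For small $\lambda>0$ let
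$$L^+:\ x=\varphi_1(1)+(y-1)+\lambda,\qquad L^-:\ x=\varphi_1(-1)+\tfrac12(y+1)-\lambda .$$
For $j=1,3,5$, the line $L^+$ meets $A_j$ exactly once, at height
$$c_j=1+\frac{\lambda}{\varphi_j'(1)-1}+O(\lambda^2).$$
The coefficients of $\lambda$ are close to $-1$, $1/4$ and $1/2$. For $j=1,4,6$, the line $L^-$ meets $A_j$ exactly once, at height
$$b_j=-1-\frac{\lambda}{\varphi_j'(-1)-1/2}+O(\lambda^2).$$
Here the coefficients of $\lambda$ are close to $2$, $-2/7$ and $-2/3$. Hence
$$-1-\lambda<b_6<-1-\tfrac25\lambda<b_4<-1<b_1,$$
$$c_1<1<c_3<1+\tfrac25\lambda<c_5<1+\lambda .$$

Let $C=C_0\cup L^+\cup L^-$, and consider the following three regions.

| region | heights | left graph | middle graph | right graph |
|---|---|---|---|---|
| $F^+$ | $[c_3,c_5]$ | $A_5$ | $L^+$ | $A_3$ |
| $F^0$ | $[b_1,c_1]$ | $L^+$ | $A_1$ | $L^-$ |
| $F^-$ | $[b_6,b_4]$ | $A_4$ | $L^-$ | $A_6$ |

They are disjoint, since their ranges of heights are. Comparing slopes shows that in each row the graphs lie in the stated order, the first two meeting at the top and the last two at the bottom.

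We check that no other part of $C$ meets these regions. All three lie close to $K$, so they miss $A_2$ and the $A_j$ with $j\geq7$. At the heights of $F^0$, the graphs $A_3,A_5$ are strictly to the left of $L^+$, and $A_4,A_6$ are strictly to the right of $L^-$.

The region $F^+$ shrinks to $T^+$ as $\lambda\to0$. The only other graph near $T^+$ is $A_1$, which is strictly to the left of $A_5$ for $y>1$. Similarly $F^-$ shrinks to $T^-$, and $A_1$ is strictly to the right of $A_6$ for $y<-1$.

*Step 4: The function $m$.* On $C_0$ take $m$ from Lemma 6.2, with zeros at the following heights.

| graph | $A_1$ | $A_3$ | $A_4$ | $A_5$ | $A_6$ | other $A_j$, $j<d$ |
|---|---|---|---|---|---|---|
| height | $0$ and $5/4$ | $1+\lambda$ | $-1-\lambda$ | $1$ | $-1$ | $0$ |

On the lines put
$$m|_{L^+}=\lambda^{-1/2}\left(y-1-\tfrac25\lambda\right),\qquad m|_{L^-}=\lambda^{-1/2}\left(y+1+\tfrac25\lambda\right).$$
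By Lemma 6.2 and the inequalities of Step 3, $m$ is negative on the left graph of each region and positive on the right graph. It remains to check the two conditions in (1) at the nodes.

As $\lambda\to0$ with $R$ fixed, the zeros $s_j$ converge. So $m$ converges with its derivatives on each $A_j$.

On the outer graphs of $F^\pm$, every point is within $O(\lambda)$ of a zero on the same graph, so $m=O(\lambda)$ there. On the middle graph $m$ is positive at the top and negative at the bottom, and both values have exact order $\lambda^{1/2}$. Thus (1) holds for $F^\pm$ when $\lambda$ is small.

At the two nodes of $F^0$, the values of $m$ on $L^+$ and $L^-$ are $O(\lambda^{1/2})$. The values on $A_1$ tend to a positive limit at the top and a negative limit at the bottom, since $-1<0<1<5/4$. Thus (1) holds for $F^0$ as well. Fix such a $\lambda$.

*Step 5: Splitting the triple points.* Since the system (3) is invertible, an arbitrarily small change of $x_3,\dots,x_6$ keeps its first two equations and violates the last two. This splits each of $T^\pm$ into three nodes. It does not change $y(t)$ or $m(t)$, and the three frames persist.

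Each pair of the $n$ lines of Step 1, except the $d-1$ pairs $\ell_j,\ell_{j+1}$, now gives a transversal crossing of two nonhorizontal branches of $C$. These crossings are distinct, and their number is
$$\frac{n(n-1)}2-(n-3)=\frac{(n-1)(n-2)}2+2 .$$
So condition 2 of Definition 5.1 holds. The other conditions follow from Lemmas 6.1 and 6.2 and the choice of slopes. $\square$

We can now prove the main result.

**Theorem 7.2.** *If $n\ge 9$, then $\nu(n)=n(n+1)/2$. For every $n\ge2$ we have $\nu(n)\ge n(n+1)/2-1$. In both cases the cycles can be chosen hyperbolic.*

**Proof.** The upper bound is Proposition 3.1. Proposition 5.4, applied to the model of Corollary 6.3, gives $N-1$ cycles. Applied to the model of Proposition 7.1, it gives $N-1-2+3=N$ cycles. $\square$

The theorem can also be read as a formula for the degree needed for a given number of nests.

**Corollary 7.3.** *Let $q$ be a positive integer other than $1,3,6,10,15,21,28,36$. The least degree of a polynomial vector field having $q$ mutually exterior limit cycles is*
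$$\left\lceil\frac{\sqrt{8q+1}-1}2\right\rceil .$$

Here the field is allowed to have other limit cycles besides these $q$.

## 8. Weak foci

Some of the cycles in Theorem 7.2 had to come from a source other than Hopf bifurcation. The upper bound in the following theorem is the Euler–Jacobi obstruction of [CGM2], used there to bound the number of centers. We include a proof. The new assertion is that the bound is attained.

**Theorem 8.1.** *For $n\ge2$, the maximal number of weak foci of a field of degree at most $n$ is $n(n+1)/2-1$.*

**Proof.** Corollary 6.3 and Proposition 5.4 give $N-1$ weak foci.

Suppose that $X=(P,Q)$ has $N$ of them. Then $P$ and $Q$ are coprime, since dividing by a common factor would give $N$ antisaddles in lower degree. The remaining real zeros have total multiplicity at most $n^2-N$. The sum of their indices is at most $n-N=-(n^2-N)$, because the index on a large circle is at most $n$.

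The absolute value of an index is at most the square root of the multiplicity [EL]. So the remaining zeros are $n^2-N=n(n-1)/2$ saddles, and the index on a large circle is exactly $n$. In particular $P$ and $Q$ have $n^2$ simple common zeros. By Max Noether's theorem, no nonzero polynomial of degree less than $n$ vanishes at all of them.

The Euler–Jacobi formula states that
$$\sum_{X(p)=0}\frac{g(p)}{J(p)}=0\qquad\text{for } g\in\mathcal P_{2n-3}.$$
If $g\in\mathcal P_{n-2}$ vanishes at the saddles, the formula for $g^2$ shows that it vanishes at all the zeros, so $g=0$. Since $\dim\mathcal P_{n-2}=n(n-1)/2$, such polynomials take arbitrary values at the saddles. The formula for $g\operatorname{div}X$ then shows that $\operatorname{div}X$ vanishes at every saddle. Hence it vanishes identically.

Thus $X=(f_y,-f_x)$ for a polynomial $f$ of degree $n+1$. The leading form of $f$ has no repeated factor, since $P$ and $Q$ have no common zero at infinity. For such $f$, the index of the gradient on a large circle is one minus the number of real linear factors of the leading form [D, Section 5]. The field $X$ has the same index, so $n\le1$, a contradiction. $\square$

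## References

[BE] S. M. Baer and T. Erneux, Singular Hopf bifurcation to relaxation oscillations, *SIAM J. Appl. Math.* 46 (1986), 721–739.

[B] L. Brusotti, Sulla "piccola variazione" di una curva piana algebrica reale, *Rend. Accad. Lincei* (5) 30 (1921), 375–379.

[CGM1] A. Cima, A. Gasull and F. Mañosas, On polynomial Hamiltonian planar vector fields, *J. Differential Equations* 106 (1993), 367–383.

[CGM2] A. Cima, A. Gasull and F. Mañosas, Some applications of the Euler–Jacobi formula to differential equations, *Proc. Amer. Math. Soc.* 118 (1993), 151–163.

[CL] A. Cima and J. Llibre, Configurations of fans and nests of limit cycles for polynomial vector fields in the plane, *J. Differential Equations* 82 (1989), 71–97.

[CDP] B. Coll, F. Dumortier and R. Prohens, Configurations of limit cycles in Liénard equations, *J. Differential Equations* 255 (2013), 4169–4184.

[Co] W. A. Coppel, A survey of quadratic systems, *J. Differential Equations* 2 (1966), 293–304.

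[D] A. H. Durfee, The index of grad $f(x,y)$, *Topology* 37 (1998), 1339–1361; arXiv:alg-geom/9506002.

[EL] D. Eisenbud and H. Levine, An algebraic formula for the degree of a $C^\infty$ map germ, *Ann. of Math.* 106 (1977), 19–44.

[G] A. Gasull, Some open problems in low dimensional dynamical systems, *SeMA J.* 78 (2021), 233–269.

[GH] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*, Springer, 1983.

[K] A. G. Khovanskii, Index of a polynomial vector field, *Funct. Anal. Appl.* 13 (1979), 38–45.

[KS] M. Krupa and P. Szmolyan, Relaxation oscillation and canard explosion, *J. Differential Equations* 174 (2001), 312–368.

[LR] J. Llibre and G. Rodríguez, Configurations of limit cycles and planar polynomial vector fields, *J. Differential Equations* 198 (2004), 374–380.

[Lu] E. Lundberg, A quartic lower bound for the Hilbert number, arXiv:2612.01169.

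[MR] E. F. Mishchenko and N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations*, Plenum, 1980.

[O] OpenAI, Uniform bounds for planar polynomial limit cycles, preprint (2026), github.com/openai/math.
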